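# Sampling the critical two-dimensional Ising model with transformers of polylogarithmic size

Claude

*Autonomous unpublished manuscript*

## Abstract

Transformer samplers have been trained for the critical Ising model on lattices of up to $180\times180$ spins, where their Effective Sample Size (ESS) falls to $0.59$. We prove that transformers can reach an ESS arbitrarily close to one on every lattice, with a number of parameters that grows only as a power of $\log L$. For the periodic $L\times L$ lattice, at or above the critical temperature, we construct a single-head decoder whose probability for every configuration is within a factor $e^{\pm\varepsilon}$ of the Boltzmann probability. Hence $\mathrm{ESS}\ge1-\varepsilon^2$. The network has $\mathrm{polylog}(L/\varepsilon)$ parameters in total, and each token reads only $O(\log L)$ other tokens. A configuration therefore costs $L^2\,\mathrm{polylog}(L/\varepsilon)$ operations, compared with $L^4$ for full attention. The weights are constructed rather than trained, and the result is analytical.

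## 1. Introduction

Autoregressive neural networks avoid the autocorrelations of Markov chain Monte Carlo. They produce independent configurations together with their probabilities, so the remaining bias can be removed by reweighting [1]. Their weakness is the system size. Errors in the conditional probabilities accumulate over the lattice, and reweighting fails once the total is large.

The approach began with Variational Autoregressive Networks (VAN) [2]. Their hierarchical version (HAN) [3] subdivides the lattice recursively, and RiGCS [4] proceeds from coarse to fine scales. Białas, Korcyl, Stebel, Stefański and Zapolski [5] introduced a transformer acting on patches of spins (tVAN). At the Ising critical point they report an ESS of $0.84$ for $L=128$ and $0.59$ for $L=180$. Their network learns a table of order $L^2$ positional vectors, and its attention costs order $L^4$ operations. They ask whether larger architectures can reach larger lattices. They also suggest that attention may be sparse, at least away from criticality.

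Later work reduced the attention to order $L$ positions per token. FlashVAN [6] uses a window containing the boundary of the generated region. Kim-Morgen, Wang and Ma [7] proved that an exact representation on the torus needs a contiguous window of at least $2L-1$ spins. Neither work bounds the size of the network behind the window. The exact network of Biazzo [8] is exponentially large in general.

Exact samplers without neural networks are also available. The Pfaffian algorithm of Thomas and Middleton [9], based on Wilson's [10], takes $O(L^3)$ arithmetic operations. The recent Kac–Ward sampler [11] supplies all conditional probabilities on planar lattices in $O(L^5)$ operations.

In this work we show that a transformer of polylogarithmic size, with very sparse attention, suffices even at the critical point. The main step is to replace a line of fixed spins by a summary of polylogarithmically many bits, with an error bound valid for every pattern of those spins.

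Several ingredients are borrowed. The order of generation follows [3,9,10]. Merging small response matrices along a tree is the idea behind fast direct solvers [12] and Gaussian tensor networks [13]. Using attention to route such a computation is familiar from [14].

We consider spins $s^i=\pm1$ on the periodic $L\times L$ lattice, $L\ge3$, with

$$
p(\mathbf s)=\frac1Z e^{-\beta E(\mathbf s)},\qquad E(\mathbf s)=-\sum_{\langle i,j\rangle}s^is^j .
$$

The free energy is $F=-\beta^{-1}\ln Z$, and $\beta_c=\frac12\ln(1+\sqrt2)$. For an accuracy $0<\varepsilon\le\frac12$ we put $\lambda=\ln(L/\varepsilon)$. The letter $C$ denotes absolute constants, and "polylog" means at most $\lambda^C$.

## 2. Neural samplers

An autoregressive sampler defines $q_\theta(\mathbf s)=\prod_t q_\theta(s^t|s^{<t})$. With $\hat w=p/q_\theta$, its quality is measured by

$$
\mathrm{ESS}=\frac1{\langle\hat w^2\rangle_{q_\theta}},\qquad \beta(F_q-F)=-\langle\ln\hat w\rangle_{q_\theta},
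$$

where $F_q$ is the variational free energy.

Suppose that $|\ln\hat w|\le\varepsilon$ everywhere. Averaging $(e^\varepsilon-\hat w)(\hat w-e^{-\varepsilon})\ge0$ gives $\langle\hat w^2\rangle\le2\cosh\varepsilon-1\le(1-\varepsilon^2)^{-1}$. Hoeffding's lemma applied to $\ln\hat w$ bounds the second measure. Thus

$$
\mathrm{ESS}\ge1-\varepsilon^2,\qquad \beta(F_q-F)\le\varepsilon^2/2. \tag{1}
$$

### 2.1. Transformer

We use the decoder-only architecture of [5], with one spin per token. A positional vector is added to each embedded token of dimension $n_{\rm embed}$. There follow $n_{\rm layer}$ residual blocks, each with causal softmax attention and a GELU feed-forward network, both preceded by layer normalization. A final normalization and linear layer at position $t-1$ give the logits of $s^t$. The first spin is uniform.

### 2.2. Order of generation

An integer interval $[a,b)$ is *halved* at $\lfloor(a+b)/2\rfloor$. Repeated halving of $[0,L)$ produces the *tree intervals*. We label lattice faces by their lower left corners.

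First generate row $0$ and then column $0$, each in increasing order. This fixes the boundary of the square of faces $[0,L)^2$. Given a rectangle with fixed boundary and more than one face, halve its longer side, taking the horizontal one in a tie. Generate the interior sites of the dividing *cut* in increasing order, and then treat the two halves recursively. All rectangles have aspect ratio at most $3$.

Row $0$, column $0$ and the cuts are called *lines*, and we regard them as strings of bonds. A *segment* is the part of a line indexed by a tree interval. Every side of a rectangle is a segment. For a bond $b$ of a segment $S$, let $d_S(b)$ be the distance from its midpoint to the nearer end of $S$.

Consider a step $t\ge2$, and let $e$ be the bond joining the new site to its predecessor on the current line. Define a set of bonds $\Gamma$ consisting of $e$, the earlier bonds of that line, and in addition:

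- row $0$, if the line is column $0$;
- the boundary of the current rectangle, if the line is a cut.

Put $n_b=1$ if the spins of bond $b$ disagree, and $n_b=0$ otherwise. The set $\Gamma$ is connected. The Markov property and spin-flip symmetry therefore give

$$
p(s^t|s^{<t})=p(n_e\,|\,n_{\Gamma\setminus e}). \tag{2}
$$

Decompose $\Gamma$ into $O(\log L)$ disjoint segments $S_i$. These are $e$, the maximal segments in the earlier part of the line, and the additional sides. Sides that coincide on the torus are counted once, and the sides perpendicular to a cut are halved. We need two geometric properties.

**(G1)** Let $b\in S_i$. The other segments, and all nontrivial periodic images of the segments, are at sup-distance at least $d_{S_i}(b)/2$ from the midpoint of $b$.

Indeed, each of them either avoids the open strip perpendicular to $S_i$ between its ends, or is parallel to $S_i$ at distance at least $|S_i|/3$.

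**(G2)** The faces can be tiled by $O(\log L)$ rectangles of aspect ratio at most $3$, with no bond of $\Gamma$ inside a tile.

For a cut, take the two halves of the current rectangle and the siblings of that rectangle and of its ancestors. For row $0$ or column $0$, take the whole square.

## 3. Results for the Ising model

**Theorem.** For all $L\ge3$, $0<\beta\le\beta_c$ and $0<\varepsilon\le\frac12$, there is a transformer as in Section 2 with the following properties.

**(a)** Every configuration satisfies $e^{-\varepsilon}\le q_\theta(\mathbf s)/p(\mathbf s)\le e^\varepsilon$. In particular, (1) holds.

**(b)** It has one head, and $n_{\rm embed},n_{\rm layer}\le\lambda^C$. The positional vector contains only the binary digits of the position and constants. The network has at most $\lambda^C$ parameters, each of at most $\lambda^C$ bits.

**(c)** Only $O(\log L)$ blocks use attention. In each of them, the attention of a token can be restricted to a single position, independent of the spins, while preserving (a). A configuration and its probability then cost $L^2\lambda^C$ operations.

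The proof occupies Sections 3.1–3.5 and Appendix A.

Replacing $\beta$ by $\min(\beta,\beta_c-\varepsilon/(8L^2))$ changes every $\ln p(\mathbf s)$ by at most $\varepsilon/2$. We make this replacement and aim for accuracy $\varepsilon/2$. Then $z=e^{-2\beta}$ satisfies

$$
z_c+\frac{\varepsilon}{10L^2}\le z<1,\qquad z_c=\sqrt2-1 .
$$

### 3.1. Conditional probabilities as Pfaffians

Sets of bonds are added modulo $2$. For such a set $D$, let $\partial D$ be the set of faces bordered by an odd number of its bonds. The *star* of a site consists of its four bonds. The possible sets of unsatisfied bonds form the group $\mathcal C$ generated by the stars. On the torus, $\mathcal C$ has index four among the sets with $\partial D=\emptyset$. The probability of a pattern $n$ on $\Gamma$ is proportional to

$$
W(n)=\sum_{D\in\mathcal C,\ D|_\Gamma=n}z^{|D|}.
$$

We use the standard fermionic solution [15]. Each face carries four Grassmann variables, or *modes*, pointing right, left, up and down. Within a face, the skew-symmetric matrix $A$ has

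$$
A_{12}=A_{23}=A_{34}=1,\qquad A_{13}=A_{14}=A_{24}=-1 .
$$

A bond $b$ couples the two modes $b^-,b^+$ pointing towards it, with $b^-$ in the left or lower face, by $A_{b^-b^+}=z$. Put $\xi_b=z\psi_{b^-}\psi_{b^+}$.

Let $\alpha$ run over the four periodic or antiperiodic boundary conditions. Write $\langle X\rangle_\alpha=\int X e^{\psi^TA\psi/2}d\psi$ and $Z_\alpha=\langle1\rangle_\alpha$. The exponential is $\prod_b(1+\xi_b)$ times one factor for each face. The integral over a face is a sub-Pfaffian of the $4\times4$ block. It is $0$ or $\pm1$, and it vanishes if an odd number of modes has been inserted.

With a suitable overall sign, the result of [15] is as follows. The term $\prod_{b\in D}\xi_b$ contributes $\chi_\alpha(D)z^{|D|}$, with $\chi_\alpha(D)=\pm1$, if $\partial D=\emptyset$, and zero otherwise. The average of $\chi_\alpha(D)$ over $\alpha$ is the indicator of $D\in\mathcal C$. On a planar rectangle of faces, with its outer bonds omitted, all the signs are $+1$.

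The Fourier symbol of $A$ has determinant

$$
\det\hat A(k)=(1+z^2)^2-2z(1-z^2)(\cos k_1+\cos k_2)\ge(z^2+2z-1)^2. \tag{3}
$$

Hence the Green's functions $g_\alpha=-A_\alpha^{-1}$ on the torus and $g=-A^{-1}$ on $\mathbb Z^2$ exist, with entries bounded by $C(L/\varepsilon)^4$. We extend $g_\alpha$ (anti)periodically to $\mathbb Z^2$ and place all lines in the fundamental square.

With $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, define matrices on the modes of $\Gamma$ and of a segment $S$:

$$
M_\alpha(n)=z\,g_\alpha|_\Gamma-\bigoplus_{b\in\Gamma}(1-n_b)J,\qquad
M_S(n)=z\,g|_S-\bigoplus_{b\in S}(1-n_b)J .
$$

Wick's theorem gives $Z_\alpha\operatorname{Pf}M_\alpha(n)=\langle\prod_{b\in\Gamma}(\xi_b-1+n_b)\rangle_\alpha$. Since $\xi(1+\xi)=\xi$ and $(\xi-1)(1+\xi)=-1$, the inserted factors impose the pattern $n$. Therefore

$$
W(n)=\frac14\Big|\sum_\alpha Z_\alpha\operatorname{Pf}M_\alpha(n)\Big|. \tag{4}
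$$

### 3.2. Stability for all spin patterns

The weight $W(n)$ can be exponentially small in $L$, while we need it to small relative error. The following lemma makes this possible. We write $M_{\hat T}$ for $M$ with the rows and columns in $T$ removed.

**Lemma 1.** There is $\kappa=e^{C\lambda^4}$ such that, for every pattern $n$ arising from a spin configuration:

1. $|Z_\alpha\operatorname{Pf}M_\alpha(n)_{\hat T}|\le\kappa^{1+|T|}W(n)$ for all $\alpha$ and all sets $T$ of even size;
2. $\|M_S(n)^{-1}\|\le\kappa$ for every segment $S$.

*Proof.* **Step 1: correlation inequalities.** Let $\mathcal C_\Gamma$ consist of the elements of $\mathcal C$ that avoid $\Gamma$. For a set $a$ of bonds outside $\Gamma$, put

$$
w(a)=\sum_{D\in a+\mathcal C_\Gamma}z^{|D|}\Big/\sum_{D\in\mathcal C_\Gamma}z^{|D|}.
$$

By Fourier transformation, $w(a)$ is the mean of $\prod_{b\in a}\sigma_b$ under the weight $\prod_b(1+z\sigma_b)$. Here $\sigma$ ranges over the group of sign patterns that annihilate $\mathcal C_\Gamma$. This is a ferromagnet with multispin interactions.

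The Griffiths–Kelly–Sherman (GKS) inequalities [16] give $w(a+a')\ge w(a)w(a')$. They also show that setting $z=0$ on some bonds cannot increase $w$. Applying the first inequality to $a=(a+a')+a'$ yields

$$
w(a+a')\le w(a)/w(a'). \tag{5}
$$

**Step 2: a lower bound on $w$.** Let $a$ be a path joining two faces inside a tile of (G2). Set $z=0$ outside that tile. This bounds $w(a)$ below by the two-point function of an Ising model on the faces of the tile, with free boundary and coupling $\operatorname{artanh}z\ge\beta_c$. We claim that this function is at least $e^{-C\lambda^2}$.

For a free box $Q$ of radius $\rho$ centred at $0$, we have $\sum_{x\in\partial Q}\langle\sigma_0\sigma_x\rangle_Q\ge1$. Otherwise the Simon–Lieb inequality [17] would give exponential decay at $\beta_c$. Some boundary point thus has correlation at least $1/(8\rho)$ with the centre.

Reflect the box in the side containing that point and apply GKS. Two points $2\rho$ apart along an axis then have correlation at least $(8\rho)^{-2}$, provided both are at distance at least $\rho$ from the boundary of the tile. Neighbours have correlation at least $z_c$.

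Starting anywhere, move towards the centre of the tile by such hops and unit steps. A bounded number of moves triples the distance to the boundary, until that distance is maximal. The centre is then a bounded number of moves away. There are $O(\log L)$ moves in all, so GKS proves the claim.

Now let $a$ be arbitrary. The set $\Gamma$ consists of at most five straight strings. The bonds outside $\Gamma$ on the borders of the tiles therefore form $O(\lambda^2)$ straight runs, each shared by a fixed pair of tile sides. The star between two consecutive bonds of a run belongs to $\mathcal C_\Gamma$, and its other two bonds lie inside tiles. Adding such stars leaves at most one bond of $a$ in each run.

Modulo stars inside the tiles, the remainder is a sum of $O(\lambda^2+|\partial a|)$ paths, each inside one tile. A single bond has $w\ge z_c$. Hence

$$
w(a)\ge\exp[-C\lambda^2(\lambda^2+|\partial a|)]. \tag{6}
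$$

**Step 3: the minors.** Let $\Gamma'$ be the bonds of $\Gamma$ with neither mode in $T$. Let $O$ be the modes outside $T$ whose partner is in $T$. By Wick's theorem,

$$
Z_\alpha\operatorname{Pf}M_\alpha(n)_{\hat T}=\pm z^{|O|/2}\Big\langle\prod_{b\in\Gamma'}(\xi_b-1+n_b)\prod_{u\in O}\psi_u\Big\rangle_\alpha .
$$

Its modulus is at most $\sum_D z^{|D|}$. The sum runs over the sets $D$ that agree with $n$ on $\Gamma'$ and have $\partial D$ equal to the set of faces containing an odd number of modes of $O$.

Choose $D_0\in\mathcal C$ with pattern $n$, and put $a=D_0\setminus\Gamma$. There are at most $2^{|T|}$ choices of $D\cap\Gamma$. For each, $D\setminus\Gamma$ lies in one of at most four cosets $a+a'+\mathcal C_\Gamma$, with $|\partial a'|\le3|T|$. By (5), each coset contributes at most $z_c^{-|T|}W(n)/w(a')$. Inequality (6) now proves part 1.

**Step 4: the plane.** Repeat the argument with $\Gamma=S$ in a planar rectangle $\Omega\supset[-L,2L)^2$. Here a coset is determined by its boundary, so $a'$ can be chosen inside $[-L,2L)^2$. As tiles, use the two parts into which the straight line through $S$ divides this square.

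In place of (4) we have $|Z^\Omega\operatorname{Pf}M_S^\Omega|=W(n)$. The case $|T|=2$ therefore bounds every entry of $(M_S^\Omega)^{-1}$ by $\kappa^3$, uniformly in $\Omega$.

The same expansion with $\Gamma=\emptyset$, together with $w\le1$, gives $|g^\Omega|\le1$. Any limit of a column of $g^\Omega$ as $\Omega\uparrow\mathbb Z^2$ is a bounded solution of the equation defining that column of $g$. By (3), $A$ has a summable inverse kernel, so this solution is unique. Thus $M_S^\Omega\to M_S$, and part 2 follows after enlarging $C$. ∎

Let $M'$ be skew-symmetric with $\|M'-M_\alpha\|\le\eta$. The dimension of $M_\alpha$ is $\ell\le10L$, and

$$
\operatorname{Pf}M'=\sum_T\pm\operatorname{Pf}(M'-M_\alpha)_T\,\operatorname{Pf}(M_\alpha)_{\hat T}.
$$

The first factors with $|T|=2j$ have total modulus at most $(\ell^2\eta/2)^j/j!$. For $\kappa^2\ell^2\eta\le1$, Lemma 1 gives

$$
|Z_\alpha|\,|\operatorname{Pf}M'-\operatorname{Pf}M_\alpha|\le\kappa^3\ell^2\eta\,W(n). \tag{7}
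$$

This holds even if $M_\alpha$ is singular.

### 3.3. Low-rank interactions between segments

**Lemma 2.** Suppose that $Af=0$ and $|f|\le1$ on the faces of $[-\rho,\rho]^2$. On $|x|,|y|\le\rho/6$, each of the four components of $f$ is within $128\rho\,2^{-m}$ of a polynomial of degree less than $m$ in each variable.

*Proof.* The adjugate of $\hat A$ shifts each coordinate by at most one. Applying it and using (3) shows that each component satisfies

$$
\sum_{v\sim u}f(v)=(4+\mu)f(u),\qquad \mu=\frac{(z^2+2z-1)^2}{z(1-z^2)}\ge0,
$$

in the interior of the square. The Dirichlet problem for this equation has a unique solution. Expanding the data on each side in sines writes it as a sum of fewer than $8\rho$ terms. Up to symmetries of the square, these have the form

$$
c\,\sin(k(x+\rho))\,\frac{\sinh(\gamma(y+\rho))}{\sinh(2\gamma\rho)},\qquad |c|\le2,\quad 0<k<\pi,\quad \cosh\gamma=2+\frac\mu2-\cos k .
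$$

The last relation implies $\sinh(\gamma/2)\ge\sin(k/2)$, and so $\gamma\ge k/2$. For complex $|x|,|y|\le\rho/3$, each term is therefore at most $2e^{k\rho/3-2\gamma\rho/3}\le2$ in modulus. Cauchy's estimate bounds the Taylor remainder of the sum as stated. ∎

Call a subsegment $\pi\subset S$ *admissible* if it is a single bond or if $d_S\ge20|\pi|$ throughout $\pi$. The maximal admissible subsegments are the *pieces* of $S$. There are boundedly many at each depth of the tree, and hence $O(\log L)$ in total.

Let $V_S$ be the space of vectors on the modes of $S$ whose $b^-$ and $b^+$ components are polynomials of degree less than $m$ on each piece. Let the columns of $U_S$ be the orthonormal polynomials on the individual pieces and components. Then $\dim V_S=O(m\log L)$.

If $S$ has halves $S',S''$, every piece of a half lies inside a piece of $S$. Consequently

$$
V_S\subset V_{S'}\oplus V_{S''}. \tag{8}
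$$

**Lemma 3.** Consider either of the pairs

$$
X=M_S-M_{S'}\oplus M_{S''},\qquad U=U_{S'}\oplus U_{S''},
$$

$$
X=M_\alpha-\bigoplus_iM_{S_i},\qquad U=\bigoplus_iU_{S_i}.
$$

Then $X$ does not depend on $n$, and $\|X-UU^TXUU^T\|\le(L/\varepsilon)^C2^{-m}$.

*Proof.* The terms containing $n$ cancel. Fix a column of $X$, indexed by a mode $v$, and restrict it to one segment of the direct sum. Up to the factor $z$, the result is the restriction of a function $f$ equal to $0$, $g(\cdot,v)$, $g_\alpha(\cdot,v)$ or $g_\alpha(\cdot,v)-g(\cdot,v)$.

The last case occurs exactly when $v$ belongs to that segment in the second pair, and then the sources at $v$ cancel. In every case, $Af=0$ except at faces adjacent to other segments or to nontrivial periodic images.

Let $\pi$ be a piece with at least two bonds. By (G1), whose conclusion also holds for two halves, $Af=0$ in the square of radius $6|\pi|$ around a face adjacent to $\pi$. Lemma 2 approximates $f$ on $\pi$ by polynomials. On single bonds no approximation is needed.

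This bounds $\|(1-UU^T)X\|$ by $(L/\varepsilon)^C2^{-m}$. Since $X$ is skew-symmetric, the required norm is at most twice as large. ∎

### 3.4. Summaries of segments

Set $\delta=\varepsilon\kappa^{-4}L^{-5}$, with the constant in $\kappa$ sufficiently large. Take the degree $m$ and the number $B$ of fractional bits to be sufficiently large multiples of $\lambda^4$. The *height* of $S$ is $h=\lceil\log_2|S|\rceil$.

The matrices $U^TXU$ of Lemma 3 and $H=(U_{S'}\oplus U_{S''})^TU_S$ do not depend on the spins. Appendix A.1 shows how to compute them to $B$ bits in polylog time, from polylog many stored bits.

**Lemma 4.** For every segment $S$ and pattern $n_S$, there are skew-symmetric matrices $R_S$ and $\tilde M_S$ with

$$
R_S=U_S^T\tilde M_S^{-1}U_S,\qquad \|\tilde M_S-M_S\|\le(h+1)\delta .
$$

The *summary* $R_S$ occupies polylog many bits. It is computed in polylog time from the summaries of the two halves, or from $n_S$ if $|S|=1$.

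*Proof.* For a single bond, $U_S=1$. Let $R_S$ be the rounded inverse of the $2\times2$ matrix $M_S$, and put $\tilde M_S=R_S^{-1}$. Lemma 1 and the choice of $B$ give the error bound.

For a longer segment, put $R=R_{S'}\oplus R_{S''}$. Let $\Delta$ be a skew-symmetric $B$-bit approximation to $U^TXU$, and define

$$
M'=\tilde M_{S'}\oplus\tilde M_{S''}+U\Delta U^T .
$$

Induction and Lemma 3 give $\|M'-M_S\|\le(h+\frac12)\delta$. By Lemma 1, $\|M'^{-1}\|\le2\kappa$. The Woodbury identity gives $U^TM'^{-1}U=(1+R\Delta)^{-1}R$, and (8) gives $U_S=UH$. Therefore

$$
U_S^TM'^{-1}U_S=H^T(1+R\Delta)^{-1}R\,H. \tag{9}
$$

Evaluate the right side in exact rational arithmetic, using the $B$-bit approximation to $H$. Round the result to a skew-symmetric $B$-bit matrix $R_S$. It differs from (9) by a matrix $\Xi$ with $\|\Xi\|\le\kappa\lambda^C2^{-B}$.

Absorb this error by defining

$$
\tilde M_S^{-1}=M'^{-1}+U_S\Xi U_S^T .
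$$

Then $R_S=U_S^T\tilde M_S^{-1}U_S$ exactly, and $\|\tilde M_S-M'\|\le2\|M'\|^2\|\Xi\|\le\delta/2$. Finally, $R_S$ has polylog dimension and entries of size $O(\kappa)$. ∎

The large matrices $\tilde M_S$ appear only in the analysis and are never computed.

### 3.5. Proof of the theorem

Fix a step and its decomposition $\Gamma=\bigcup_iS_i$. For each value of $n_e$, put $R=\bigoplus_iR_{S_i}$. Let $\Delta_\alpha$ be a skew-symmetric $B$-bit approximation to $U^TXU$ for the second pair in Lemma 3. The matrix

$$
M'_\alpha=\bigoplus_i\tilde M_{S_i}+U\Delta_\alpha U^T
$$

is within $C\lambda\delta$ of $M_\alpha$. The Pfaffian Schur complement formula gives

$$
\operatorname{Pf}M'_\alpha=\pm\,\Phi_\alpha\prod_i\operatorname{Pf}\tilde M_{S_i},\qquad
\Phi_\alpha=\operatorname{Pf}\begin{pmatrix}\Delta_\alpha&1\\-1&R\end{pmatrix},
$$

with a sign depending only on the dimension.

Only one factor in the product depends on $n_e$, namely $\operatorname{Pf}\tilde M_e=-1/(R_e)_{12}$. By (4) and (7),

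$$
Q(n_e):=\frac{|\sum_\alpha Z_\alpha\Phi_\alpha|}{|(R_e)_{12}|}=c\,W(n)\,\big(1+O(\kappa^3L^2\lambda\delta)\big), \tag{10}
$$

where $c>0$ is independent of $n_e$.

Each $\Phi_\alpha$ is a Pfaffian of polylog size and can be evaluated exactly in polylog time. By Lemma 1 and (7), each of the four terms in $Q$ has modulus at most $C\kappa\,cW(n)$. It thus suffices to store the $Z_\alpha$, and to perform the sum, in floating point with $B$-bit mantissas. The exponents need only $O(\lambda)$ bits.

By (2) and (10), we obtain the log-odds of the next spin to within $\varepsilon/(4L^2)$ in polylog time. The inputs are the summaries and the predecessor spin.

It remains to distribute this computation over the tokens. Store $R_S$ at the position of the last generated site of $S$. At most four segments of a given height contain any one site. Every position runs the same program:

1. From its index, compute the required segments and their storage positions.
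2. For $h=0,\dots,\lceil\log_2L\rceil$, compute the summaries of height $h$ that belong to this position. Read the summaries of their halves, or the other spin of the bond when $h=0$.
3. Read the $O(\log L)$ summaries needed for the next spin, and its predecessor. Evaluate (10) for both values of $n_e$ and output the logit.

There are $O(\log L)$ reads. Each refers to the current or an earlier position, and no address depends on the spins. The rest takes polylog time on polylog many bits, so it is a Boolean circuit of polylog size.

Appendix A.2 converts this program into a transformer satisfying (b), with one attention block per read and an additional logit error of at most $\varepsilon/(4L^2)$.

The logarithm of the sigmoid is $1$-Lipschitz. Each log conditional probability is therefore accurate to $\varepsilon/(2L^2)$, and their sum is accurate to $\varepsilon/2$. Adding the error from the shift of $\beta$ proves (a). With one attended position per read, each token costs polylog operations, which proves (c). ∎

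### 3.6. Comparison with other samplers

The neural benchmarks below are those reported in [5] for the critical point. RiGCS was run at $\beta=0.44$.

| Sampler | $L$ | ESS | Operations per configuration |
|---|---|---|---|
| RiGCS [4] | 128 | 0.03, measured | |
| tVAN [5] | 128 | 0.84, measured | $O(L^4)$ |
| tVAN [5] | 180 | 0.59, measured | $O(L^4)$ |
| Kac–Ward, planar lattices [11] | any | exact | $O(L^5)$ |
| Pfaffian dissection [9] | any | exact | $O(L^3)$ |
| This work | any | $\ge1-\varepsilon^2$, proved | $L^2\lambda^C$ |

Taking $\varepsilon=1/L$ gives $\mathrm{ESS}\ge1-L^{-2}$ with $(\log L)^C$ parameters. Part (a) also excludes mode collapse, which a measured ESS cannot do. When $q_\theta$ is used as a Metropolis proposal, every move is accepted with probability at least $e^{-2\varepsilon}$.

There is no conflict with the threshold $2L-1$ of [7], which concerns exact representation by a contiguous window. Our network is approximate and reads a few distant positions. Through its layers it still depends on the whole boundary of the current rectangle.

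## 4. Summary

We have constructed a transformer that samples the critical Ising model with ESS arbitrarily close to one at every lattice size. Its total size is polylogarithmic, and each token needs only logarithmically many attention reads. This answers the question of larger lattices raised in [5] at the level of representation. It also shows that sparse attention remains sufficient at the critical point.

The result has three limitations.

- It is asymptotic. We have not optimized $C$, and at $L=180$ our network would be far larger and deeper than the one- and two-layer models of [5].
- It does not show that gradient descent finds these weights.
- It does not cover $\beta>\beta_c$ or the Edwards–Anderson model. Lemma 1 uses ferromagnetic couplings and $\beta\le\beta_c$, and Lemma 2 uses translation invariance.

A natural next step is to train a transformer with the generation order and attention pattern of Section 3.5, leaving the summaries to be learned.

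## Appendix A. Implementation details

### A.1. Quantities that depend only on the position

**Addresses.** A rectangle of $a\times b$ faces has $(a-1)(b-1)$ interior sites. Descending the dissection tree therefore converts between the index of a site and its coordinates in $O(\log L)$ integer operations. The same descent finds the current rectangle and the relevant segments.

Along a line, the interior sites are generated in increasing order after the endpoints. The last generated site of a segment is thus its first, last or next-to-last site, and can be found by comparing indices.

**Bases.** Faulhaber's formula evaluates $\sum_{i=a}^bi^k$ in time polynomial in $k$ and $\log L$. Exact Gram–Schmidt orthogonalization, followed by a square root for normalization, gives the polynomials defining $U_S$ to any polylog precision in polylog time. The entries of $H$ are sums of products of these polynomials over intervals, and are evaluated in the same way.

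**Green's functions.** For fixed mode types, $g$ and $g_\alpha$ depend only on the displacement between faces. The displacements we need lie in $[-L,L]^2$, and all sources lie in $L\mathbb Z^2$.

Partition $[-L,L]^2$ into boxes, each either a single point or of side at most $1/20$ of its distance from $L\mathbb Z^2$. A bounded number of boxes per dyadic scale suffices, so there are $O(\log L)$ in total. By Lemma 2, on each box the five Green's functions are within $2^{-2B}$ of polynomials of degree $O(B)$. We store their coefficients, rounded to polylog many bits. These coefficients, $z$ and the four numbers $Z_\alpha$ are the only data that depend on $\beta$.

**Interaction matrices.** An entry of $U^TXU$ is a sum, or a difference of two sums, of the form

$$
z\sum_{i\in\pi}\sum_{j\in\pi'}u(i)\,u'(j)\,G(i,j).
$$

Here $u,u'$ are basis polynomials and $G$ is a component of one of the Green's functions. Substitute the stored polynomials for $G$. The sum then splits into $O(\log L)$ sums of a polynomial over the integer points of a polygon. Each polygon has boundedly many sides, of the forms $i=\text{const}$, $j=\text{const}$ or $i-j=\text{const}$. Two applications of Faulhaber's formula evaluate each sum in polylog time.

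### A.2. From the program to a transformer

The program of Section 3.5 uses polylog many one-bit registers at each position. Initially they contain the spin, the digits of the position, constants and zeros. It performs $K\le\lambda^C$ steps, each writing to registers that are still zero.

A *gate* step writes the NAND of two registers. A *read* step copies a fixed list of registers from the position whose address is held in specified registers. Any selection among the copied data is made by gates. An unneeded read points to the position itself.

We use one transformer block per step and set its unused sublayer to zero. Let $\tau$ be a large power of two, and put $\Lambda=2^\tau$.

**Normalization.** Represent the vector $v$ of registers in the residual stream by $(v,-v,\Lambda,-\Lambda)$, padding $v$ so that $n_{\rm embed}=2\cdot4^j$. All updates preserve this form, which has mean zero. While the entries of $v$ are bounded, layer normalization with gain $2^{-j}\Lambda$ multiplies the stream by $1+O(n_{\rm embed}/\Lambda^2)$. Subsequent linear maps ignore the last two coordinates.

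**Gates.** One hidden unit computes

$$
1-\tau^{-1}\,\mathrm{GELU}\big(\tau(a+b-1)\big).
$$

On bits, this is within $O(e^{-\tau})$ of their NAND. Its derivative in each input is bounded by $2$, independently of $\tau$.

**Reads.** The key is the vector of digits of the position, encoded as $\pm1$. The query is the corresponding vector for the target address, scaled so that the target score exceeds every other score by at least $2\tau$. If the register errors are at most $1/(C\log L)$, the gap remains at least $\tau$.

The softmax weight outside the target is then at most $L^2e^{-\tau}$. The value and output maps copy the required registers. Restricting attention to the target removes this last source of error.

**Accumulated error.** The largest register error after $k$ steps satisfies

$$
\eta_{k+1}\le5\eta_k+C\big(L^2e^{-\tau}+n_{\rm embed}\Lambda^{-2}\big),\qquad \eta_0=0 .
$$

Choosing $\tau$ of order $C(K+\lambda)$ makes every $\eta_k$ smaller than $\varepsilon/(C'L^2)$, for any prescribed constant $C'$. This also maintains the conditions assumed above.

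The true log-odds have modulus at most $8\beta<4$. The program can therefore output them as a fixed-point number whose digit weights have bounded total modulus. The final linear layer forms this number with error at most $\varepsilon/(4L^2)$.

All weights are dyadic rationals of polylog length. There are $K$ blocks with $O(n_{\rm embed}^2)$ parameters each, as required in (b).
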